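\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\HHb}{\HH^{\textup{(b)}}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\core}[1]{\textup{$r$-core}(#1)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short proof of the Walsh--Warnaar multiplication theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walsh and Warnaar obtained a multiplication theorem for the hook-lengths of
the bottom squares of partitions by playing two decompositions of a partition
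against each other, one due to Littlewood and one of their own. We give a
self-contained proof that needs neither. It is an induction on the number of
rows, in which the inductive step is a telescoping sum. The same induction
gives a bounded form of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Many infinite products can be expanded as sums over partitions weighted by
their hook-lengths. A celebrated instance is the identity
\[
\sum_{\la\in\PP}T^{\abs{\la}}\prod_{h\in\HH(\la)}\Big(1-\frac{z}{h^2}\Big)
=\prod_{k\geq 1}(1-T^k)^{z-1}
\]
of Nekrasov and Okounkov \cite{NO06} and Westbury \cite{Westbury06}, where
$\PP$ is the set of partitions and $\HH(\la)$ the multiset of hook-lengths of
$\la$. (Our notation is explained in Section~\ref{Sec_Partitions}.)
Han \cite{Han10} found a version in which $\HH(\la)$ is replaced by
$\HH_r(\la)$, the multiset of hook-lengths divisible by $r$. Han and Ji
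\cite{HJ11} then turned his argument into a `multiplication theorem', valid
for an arbitrary weight on hook-lengths.

Walsh and Warnaar \cite{WW20} discovered a companion to this theorem, in
which only the lowest square of each column carries a weight. Let
$\HHb(\la)$ be the multiset of hook-lengths of these bottom squares, let
$\HHb_r(\la)$ consist of those that are divisible by $r$, and write
$(a;q)_n:=\prod_{0\leq k<n}(1-aq^k)$, where $n=\infty$ is allowed.

\begin{theorem}[{\cite[Section 6]{WW20}}]\label{Thm_WW}
Fix a positive integer $r$ and a function $\rho$ on the positive integers,
and put
\[
f_r(T):=\sum_{\la\in\PP}T^{\abs{\la}}\prod_{h\in\HHb(\la)}\rho(rh).
\]
Then every $r$-core $\omega$ satisfies
\begin{subequations}
\begin{equation}\label{Eq_a}
\sum_{\substack{\la\in\PP\\[1pt] \core{\la}=\omega}}
T^{(\abs{\la}-\abs{\omega})/r}\prod_{h\in\HHb_r(\la)}\rho(h)
=\frac{f_r(T)}{(T;T)_{\infty}^{r-1}}.
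\end{equation}
Moreover,
\begin{equation}\label{Eq_b}
\sum_{\la\in\PP}T^{\abs{\la}}S^{\abs{\HH_r(\la)}}
\prod_{h\in\HHb_r(\la)}\rho(h)
=\frac{(T^r;T^r)_{\infty}^r}{(T;T)_{\infty}(ST^r;ST^r)_{\infty}^{r-1}}\,
f_r(ST^r).
\end{equation}
\end{subequations}
\end{theorem}

The proof in \cite{WW20} has three stages. A bijection is constructed between
partitions and pairs $(\mu,\nu)$, where $\mu$ is an `$r$-kernel', and is shown
to be compatible with sizes, cores and bottom hooks. Next, Littlewood's
bijection between partitions and their $r$-cores and $r$-quotients
\cite{Littlewood51} is invoked to count the partitions with a given core.
Finally, the two bijections are compared in order to count the $r$-kernels
with a given core. Vidalis \cite{Vidalis22} takes the same route for constant
$\rho$, in her combinatorial proof of an identity of Buryak, Feigin and
Nakajima \cite{BFN15}.

We show that the sum in \eqref{Eq_a} can instead be evaluated directly.
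Restrict it to partitions with at most $n$ rows, and delete the columns of
height $n$. The hook-lengths in the deleted columns can be read off at sight,
and the resulting recurrence is solved by
\begin{equation}\label{Eq_telescope}
\sum_{j=0}^{r-1}T^{n_0+\dots+n_{j-1}}(1-T^{n_j})=1-T^{n_0+\dots+n_{r-1}}.
\end{equation}
Quotients and kernels play no part in this, and no generating function for
cores is assumed. What we need about cores is their definition and the
relation $\abs{\la}=\abs{\omega}+r\abs{\HH_r(\la)}$, which is also used in
\cite{WW20} and which we prove in a few lines.

The tools are classical. The description of cores by beads is that of
\cite[Section~2.7]{JK81}, and \eqref{Eq_telescope} is the identity behind
Pascal's rule for $q$-multinomial coefficients, see
\cite[Chapter~3]{Andrews76}. Truncating a series so that it obeys a recurrence
is standard practice for the configuration sums of solvable lattice models
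\cite{ABF84}. The closest earlier results that we know concern the case
$\rho=0$ of our bounded identity, and are described in
Section~\ref{Sec_Applications}.

Section~\ref{Sec_Partitions} contains the definitions, and
Section~\ref{Sec_Bounded} the bounded identity and the proof of
Theorem~\ref{Thm_WW}. The two remaining sections, on special cases and an open
problem, are not needed for the proof.

\section{Partitions}\label{Sec_Partitions}

All series are formal power series in $T$, and $\rho$ may take its values in
any commutative ring with identity.

For a partition $\la=(\la_1,\la_2,\dots)$ we denote the sum of the parts by
$\abs{\la}$, the number of nonzero parts by $\ell(\la)$, and the height of the
$j$th column of its Young diagram by $\la'_j$. The square in row $i$ and
column $j$ has hook-length
\begin{equation}\label{Eq_hook}
h(i,j):=\la_i+\la'_j-i-j+1,
\end{equation}
and is a bottom square if $i=\la'_j$. The bottom squares in row $i$ thus have
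hook-lengths $1,2,\dots,\la_i-\la_{i+1}$.

Given $n\geq\ell(\la)$, the \emph{beads} of $\la$ are the $n$ integers
\[
b_i:=\la_i+n-i\qquad(1\leq i\leq n),
\]
and all other nonnegative integers are \emph{gaps}. Any $n$ distinct
nonnegative integers are the beads of exactly one partition. The \emph{type}
of $\la$ is $\nn=(n_0,\dots,n_{r-1})$, where $n_j$ counts the beads congruent
to $j$ modulo $r$. We write $\PP(\nn)$ for the set of partitions that have at
most $n=n_0+\dots+n_{r-1}$ parts and type $\nn$. For example, if $r=3$ and
$n=4$, then $(7,7,5,5)$ has beads $10,9,6,5$ and type $(2,1,1)$.

A \emph{move} takes a bead from $b$ to $b-r$, provided that $b-r$ is a gap.
Once no move is left, the beads are
\begin{equation}\label{Eq_flush}
\{j+kr:\ 0\leq j<r,\ 0\leq k<n_j\},
\end{equation}
and the partition with these beads is by definition $\core{\la}$. It does not
depend on $n$, since raising $n$ by one merely shifts the beads by one and adds
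an immovable bead at $0$. An $r$-core is a partition that admits no move.
This is the definition of $\core{\la}$ in \cite[Section~4]{WW20}, where the
beads appear as the zeros of a $0/1$-sequence. By the following well-known
lemma, $\la$ is an $r$-core precisely when $\HH_r(\la)$ is empty.

\begin{lemma}\label{Lem_core}
Let $\omega\in\PP(\nn)$ be an $r$-core. Then $\PP(\nn)$ is the set of all
$\la$ such that $\ell(\la)\leq n$ and $\core{\la}=\omega$, and each of these
satisfies $\abs{\la}=\abs{\omega}+r\abs{\HH_r(\la)}$.
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{Eq_flush}. For the second, walk along
the boundary of $\la$ from the lower left corner of row $n$, numbering the
steps $0,1,2,\dots$. The vertical step at the end of row $i$ is the bead
$b_i$, and the horizontal step below column $j$ is the gap $g=n-\la'_j+j-1$.
We have $g<b_i$ exactly when $(i,j)$ is a square of $\la$, and then
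$h(i,j)=b_i-g$. So $\abs{\HH_r(\la)}$ counts the pairs of a gap and a larger
bead in the same residue class. A move swaps two neighbours in such a class.
It therefore lowers $\abs{\HH_r(\la)}$ by one, while lowering $\abs{\la}$ by
$r$. In \eqref{Eq_flush} no such pairs remain.
\end{proof}

\section{A bounded multiplication theorem}\label{Sec_Bounded}

Define
\[
W(x):=\sum_{m\geq 0}w_mx^m,\qquad\text{where}\quad
w_m:=\rho(r)\rho(2r)\cdots\rho(mr),\quad w_0:=1.
\]
The differences $m_i=\la_i-\la_{i+1}$ of a partition are arbitrary nonnegative
integers, almost all zero, and row $i$ contributes $w_{m_i}$ to the summand of
$f_r(T)$. As $\abs{\la}=\sum_i im_i$, we have
\begin{equation}\label{Eq_f}
f_r(T)=\prod_{i\geq 1}W(T^i).
\end{equation}
Theorem~\ref{Thm_WW} is a limiting case of the following evaluation.

\begin{theorem}\label{Thm_bounded}
For nonnegative integers $n_0,\dots,n_{r-1}$ with sum $n$,
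\begin{equation}\label{Eq_bounded}
\sum_{\la\in\PP(\nn)}T^{\abs{\HH_r(\la)}}\prod_{h\in\HHb_r(\la)}\rho(h)
=\frac{(T;T)_n}{(T;T)_{n_0}\cdots(T;T)_{n_{r-1}}}\prod_{i=1}^nW(T^i).
\end{equation}
\end{theorem}

\begin{proof}
Call the left-hand side $F(\nn)$ and the right-hand side $G(\nn)$. Both are $1$
for $n=0$, and we use induction on $n$.

Let $\la\in\PP(\nn)$ and write $\la_n=mr+j$ with $0\leq j<r$. Since $\la_n$ is
a bead, $n_j\geq 1$. Delete the first $\la_n$ columns of $\la$, all of which
have height $n$. This leaves a partition $\mu$ with the $n-1$ beads
$b_i-\la_n-1$ $(i<n)$, and hence of type
\[
\nn^{(j)}:=(n_{j+1},\dots,n_{r-1},n_0,\dots,n_{j-1},n_j-1).
\]
Putting the columns back shows that each triple $(m,j,\mu)$ with $m\geq 0$,
$n_j\geq 1$ and $\mu\in\PP(\nn^{(j)})$ arises exactly once.

The surviving squares keep their hooks, and by \eqref{Eq_hook} the deleted ones
have
\[
h(i,k+1)=b_i-k\qquad(1\leq i\leq n,\ 0\leq k<\la_n).
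\]
Column $k+1$ thus contains $n_{k\bmod r}$ hook-lengths divisible by $r$, making
$mn+n_0+\dots+n_{j-1}$ in all. The deleted bottom squares have hook-lengths
$1,\dots,\la_n$, and so have total weight $w_m$. Summing over $m$, $j$ and
$\mu$ gives
\begin{equation}\label{Eq_rec}
F(\nn)=W(T^n)\sum_{j:\,n_j\geq 1}T^{n_0+\dots+n_{j-1}}F(\nn^{(j)}).
\end{equation}
By induction $F(\nn^{(j)})=G(\nn^{(j)})$. Since $G$ is symmetric in its
arguments,
\[
W(T^n)\,G(\nn^{(j)})=\frac{1-T^{n_j}}{1-T^n}\,G(\nn).
\]
Substitute this into \eqref{Eq_rec}. The resulting terms vanish for $n_j=0$, so
we may sum over all $j$, and \eqref{Eq_telescope} yields $F(\nn)=G(\nn)$.
\end{proof}

For the partition $(7,7,5,5)$ of our earlier example, with $r=3$ and
$\nn=(2,1,1)$, the inductive step removes the shaded columns below:

\medskip
\begin{center}
\begin{tikzpicture}[scale=0.5,line width=0.3pt]
\fill[blue!15] (0,0) rectangle (5,-4);
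\draw (0,-4) grid (5,0);
\draw (5,-2) grid (7,0);
\foreach \h [count=\x] in {10,\mathbf{9},8,7,\mathbf{6},\mathbf{3},2}
  {\node at (\x-0.5,-0.5) {$\scriptstyle\h$};}
\foreach \h [count=\x] in {\mathbf{9},8,7,\mathbf{6},5,2,1}
  {\node at (\x-0.5,-1.5) {$\scriptstyle\h$};}
\foreach \h [count=\x] in {\mathbf{6},5,4,\mathbf{3},2}
  {\node at (\x-0.5,-2.5) {$\scriptstyle\h$};}
\foreach \h [count=\x] in {5,4,\mathbf{3},2,1}
  {\node at (\x-0.5,-3.5) {$\scriptstyle\h$};}
\end{tikzpicture}
\end{center}
\medskip

\noindent
They contain $2,1,1,2,1$ multiples of $3$ respectively, which is the type
repeated periodically. What remains is $\mu=(2,2)$, of type
$\nn^{(2)}=(2,1,0)$.

\begin{proof}[Proof of Theorem~\ref{Thm_WW}]
Let $\nn$ be the type of $\omega$ for some $n\geq\ell(\omega)$. By
Lemma~\ref{Lem_core}, the sum in \eqref{Eq_bounded} is the sum in \eqref{Eq_a}
restricted to $\ell(\la)\leq n$. Now let $n\to\infty$, coefficientwise in $T$.
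The beads of $\omega$ include $0,1,\dots,n-\ell(\omega)-1$, so every $n_j$
tends to infinity. By \eqref{Eq_f} the right-hand side of \eqref{Eq_bounded}
tends to $f_r(T)/(T;T)_{\infty}^{r-1}$, which proves \eqref{Eq_a}.

As in \cite{WW20}, replace $T$ by $ST^r$ in \eqref{Eq_a}, multiply by
$T^{\abs{\omega}}$ and sum over $\omega$. By Lemma~\ref{Lem_core}, the left-hand
side of \eqref{Eq_b} then equals
\[
C(T)\,\frac{f_r(ST^r)}{(ST^r;ST^r)_{\infty}^{r-1}},
\]
where $C(T)=\sum_{\omega}T^{\abs{\omega}}$ depends on neither $\rho$ nor $S$.
The choice $\rho=1$, $S=1$ gives $1/(T;T)_{\infty}=C(T)/(T^r;T^r)_{\infty}^r$,
and \eqref{Eq_b} follows.
\end{proof}

\section{Applications}\label{Sec_Applications}

For $\rho=1$ we have $W(x)=1/(1-x)$, and the right-hand side of
\eqref{Eq_bounded} becomes $\prod_j 1/(T;T)_{n_j}$. Letting $n\to\infty$ gives
the generating function of partitions with a given core. This, and the formula
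for $C(T)$ obtained above, are inputs to the proof in \cite{WW20}. Here both
are consequences of the induction.

For $\rho=0$ we have $W(x)=1$, and only the $r$-kernels contribute, that is,
the partitions with $\la_i-\la_{i+1}<r$ for all $i$. Hence
\begin{equation}\label{Eq_kernels}
\sum_{\substack{\la\in\PP(\nn)\\[1pt] \la\text{ an $r$-kernel}}}
T^{\abs{\HH_r(\la)}}=\frac{(T;T)_n}{(T;T)_{n_0}\cdots(T;T)_{n_{r-1}}}.
\end{equation}
This special case is not new. For $r=2$ it is, after conjugation, the formula
of Berkovich and Uncu \cite{BU16} for strict partitions with bounded parts and
given BG-rank. In general an $r$-kernel is determined by the word of residues
of its beads, and \eqref{Eq_kernels} is a form of MacMahon's theorem on the
major index of words \cite[Chapter~3]{Andrews76}. Encodings of this kind occur
in the work of Date, Jimbo, Kuniba, Miwa and Okado \cite{DJKMO89}, and Keith
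\cite{Keith19} applies MacMahon's theorem in a similar way to the residues of
the parts.

Finally, take $\rho(h)=z(1-uq^h)/(1-q^h)$, so that
$w_m=z^m(uq^r;q^r)_m/(q^r;q^r)_m$. The $q$-binomial theorem
$\sum_{m\geq 0}x^m(a;q)_m/(q;q)_m=(ax;q)_{\infty}/(x;q)_{\infty}$ evaluates
$W(x)$, with the following result.

\begin{proposition}
For nonnegative integers $n_0,\dots,n_{r-1}$ with sum $n$,
\[
\sum_{\la\in\PP(\nn)}T^{\abs{\HH_r(\la)}}
\prod_{h\in\HHb_r(\la)}\frac{z(1-uq^h)}{1-q^h}
=\frac{(T;T)_n}{(T;T)_{n_0}\cdots(T;T)_{n_{r-1}}}
\prod_{i=1}^n\frac{(uzq^rT^i;q^r)_{\infty}}{(zT^i;q^r)_{\infty}}.
\]
\end{proposition}

Up to conjugation, this is a bounded form of the most general application in
\cite[Section~7]{WW20}. That application led Walsh and Warnaar to conjecture a
modular $q,t$-Nekrasov--Okounkov formula, for which see \cite{AW25}.

\section{An open problem}

Let $r=\alpha+\beta$ with $\alpha\geq 1$ and $\beta\geq 0$. The statistic of
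Buryak, Feigin and Nakajima \cite{BFN15} counts the squares with hook-length
divisible by $r$ whose arm-length $a$ and leg-length $l$ satisfy
$\alpha l=\beta(a+1)$. For $\beta=0$ it is $\abs{\HHb_r(\la)}$, and
Theorem~\ref{Thm_bounded} with $\rho=z$ gives its distribution on $\PP(\nn)$.
On the set of all partitions with a given core, the distribution is the same
for every $\beta$, see \cite[Section~8]{WW20}. On $\PP(\nn)$ it is not, since
for $\beta>0$ the statistic vanishes on partitions with a single row.

\begin{problem}
For $\beta>0$, find a truncation on which this statistic obeys a recurrence
like \eqref{Eq_rec}.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AW25}
S. Albion Ferlinc and J. J. Wen,
\emph{Ext operators for wreath Macdonald polynomials},
arXiv:2508.10772.

\bibitem{Andrews76}
G. E. Andrews,
\emph{The Theory of Partitions},
Addison-Wesley, Reading, MA, 1976.

\bibitem{ABF84}
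G. E. Andrews, R. J. Baxter and P. J. Forrester,
\emph{Eight-vertex SOS model and generalized Rogers--Ramanujan-type identities},
J. Stat. Phys. \textbf{35} (1984), 193--266.

\bibitem{BU16}
A. Berkovich and A. K. Uncu,
\emph{On partitions with fixed number of even-indexed and odd-indexed odd parts},
J. Number Theory \textbf{167} (2016), 7--30.

\bibitem{BFN15}
A. Buryak, B. L. Feigin and H. Nakajima,
\emph{A simple proof of the formula for the Betti numbers of the
quasihomogeneous Hilbert schemes},
Int. Math. Res. Not. IMRN (2015), 4708--4715.

\bibitem{DJKMO89}
E. Date, M. Jimbo, A. Kuniba, T. Miwa and M. Okado,
\emph{Paths, Maya diagrams and representations of
$\widehat{\mathfrak{sl}}(r,\mathbb{C})$},
Adv. Stud. Pure Math. \textbf{19} (1989), 149--191.

\bibitem{Han10}
G.-N. Han,
\emph{The Nekrasov--Okounkov hook length formula: refinement, elementary proof,
extension and applications},
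Ann. Inst. Fourier (Grenoble) \textbf{60} (2010), 1--29.

\bibitem{HJ11}
G.-N. Han and K. Q. Ji,
\emph{Combining hook length formulas and BG-ranks for partitions via the
Littlewood decomposition},
Trans. Amer. Math. Soc. \textbf{363} (2011), 1041--1060.

\bibitem{JK81}
G. James and A. Kerber,
\emph{The Representation Theory of the Symmetric Group},
Addison-Wesley, Reading, MA, 1981.

\bibitem{Keith19}
W. J. Keith,
\emph{Partitions into parts simultaneously regular, distinct, and/or flat},
arXiv:1911.04755.

\bibitem{Littlewood51}
D. E. Littlewood,
\emph{Modular representations of symmetric groups},
Proc. Roy. Soc. London Ser. A \textbf{209} (1951), 333--353.

\bibitem{NO06}
N. A. Nekrasov and A. Okounkov,
\emph{Seiberg--Witten theory and random partitions},
in \emph{The Unity of Mathematics}, Progr. Math. \textbf{244},
Birkh\"auser, Boston, MA, 2006, pp. 525--596.

\bibitem{Vidalis22}
E. Vidalis,
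\emph{A combinatorial proof of Buryak--Feigin--Nakajima},
arXiv:2208.09310.

\bibitem{WW20}
A. Walsh and S. O. Warnaar,
\emph{Modular Nekrasov--Okounkov formulas},
S\'em. Lothar. Combin. \textbf{81} (2020), Art. B81c, 28 pp.;
arXiv:1902.03386.

\bibitem{Westbury06}
B. W. Westbury,
\emph{Universal characters from the Macdonald identities},
Adv. Math. \textbf{202} (2006), 50--63.

\end{thebibliography}

\end{document}
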